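\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\sse}{\subseteq}
\newcommand{\op}{\operatorname}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Maj}{\operatorname{Maj}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\one}{\mathbf{1}}

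\begin{document}
\begin{abstract}
We determine when two bridgeless cubic planar graphs have isomorphic Casals--Murphy dg-algebras. This happens exactly when their prime summands agree up to reflections and half-turns along four-edge cuts, and the same condition characterizes the isomorphism of their augmentation varieties. In particular, the dg-algebra determines every cyclically $5$-edge-connected graph. As an application, we classify the associated Legendrian surfaces in the standard contact five-sphere.
\end{abstract}

\title{A Torelli theorem for the differential algebra of cubic planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}\label{sec:intro}

This article classifies the dg-algebras of binary sequences. To a cubic plane graph $G$ and a field $\F$, Casals and Murphy \cite{CM} attach a dg-algebra $\wt\A_G$ and an invariant subalgebra $\A_G$, and their main theorem is that the dg-isomorphism type depends only on $G$. In the appendix to their article, Sackel identifies the augmentation variety $X_G=\op{Spec}H_0(\A_G)$ with the space of colorings of the faces of $G$ by points of $\mathbb{P}^1$, modulo $\op{PGL}_2$. Counting points, one recovers the chromatic polynomial of the dual graph.

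The same variety is the moduli space of rank-one sheaves for the Legendrian surface $\Lambda_G$ of Treumann and Zaslow \cite{TZ,CZ}. Later work extends the coloring theorem to higher rank \cite{Sa}, derives the point count from skein relations \cite{RS}, and shows that exponentially many chromatic polynomials occur \cite{AK}. To our knowledge, the chromatic polynomial is the only invariant of a general graph that has been used to tell these algebras apart. Here we find exactly how much of $G$ they remember.

Throughout, $G\sse S^2$ is connected and bridgeless, with $2g+2$ vertices; a bridge makes the algebra acyclic \cite[Section 6]{CM}. Its dual $\D$ is a loopless triangulation of the oriented sphere with $n=g+3$ vertices, possibly with multiple edges. Two operations on $\D$ are relevant.

First, if a $3$-cycle does not bound a face, we cut along it, cap both discs with a triangle, and write $\D=\D_1\#\D_2$. We call $\D$ {\bf prime} if $n\geq4$ and every $3$-cycle bounds a face. Repeated cutting gives a list of {\bf prime summands}, which is empty for $n=3$. There is one prime $\D_0$ with multiple edges; it consists of a double edge with a bivalent vertex on each side. The {\bf simple primes} are $K_4$ and the $4$-connected triangulations.

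Second, let $Q$ be a {\bf separating} $4$-cycle of a simple prime, that is, one with vertices on both sides. The {\bf half-turn} $\D^Q$ is obtained by cutting along $Q$ and regluing after a rotation by $180^\circ$. A {\bf mutant} of $\D$ is the result of a sequence of half-turns, possibly empty, and an orientation-preserving isomorphism. The name refers to Conway mutation of knots; a half-turn is not the edge flip called mutation in \cite{CZ}.

\begin{thm}\label{thm:main}
Let $G,G'$ be connected bridgeless cubic plane graphs and $\F$ any field. The following are equivalent, where all isomorphisms are linear over the ground field.
\begin{itemize}
\item[1.] $\wt\A_G$ and $\wt\A_{G'}$ are dg-isomorphic.
\item[2.] $\A_G$ and $\A_{G'}$ are dg-isomorphic.
\item[3.] The algebras $H_0(\A_G)$ and $H_0(\A_{G'})$ are isomorphic.
\item[4.] The varieties $X_G$ and $X_{G'}$ are isomorphic over $\overline\F$.
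\item[5.] There is a bijection between the prime summands of $\D$ and $\D'$ under which each summand of $\D'$ is a mutant of the corresponding summand of $\D$, or of its mirror image.
\end{itemize}
\end{thm}

The proof applies to any choice of prime decompositions. By the third condition, quasi-isomorphism and stable tame isomorphism lead to the same classification. If $\D$ is $5$-connected, that is, if $G$ is cyclically $5$-edge-connected, then no half-turn is available and we obtain:

\begin{cor}
If $\D$ is $5$-connected, then $\A_G\cong\A_{G'}$ if and only if $G\cong G'$.\hfill$\Box$
\end{cor}

Section \ref{sec:comp} gives two graphs whose duals are prime and have the same chromatic polynomial, but whose dg-algebras differ. The half-turns in Theorem \ref{thm:main} are not a weakness of the algebra, since they are realized by Legendrian isotopies. Keeping track of orientations, we get the geometric counterpart of the theorem.

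\begin{thm}\label{thm:leg}
The standard satellites of $\Lambda_G$ and $\Lambda_{G'}$ are Legendrian isotopic in $(S^5,\xi_{st})$ if and only if, after possibly replacing $G'$ by its mirror image, there is a bijection between the prime summands of $\D$ and $\D'$ under which corresponding summands are mutants.
\end{thm}

Sections \ref{sec:normal} and \ref{sec:moves} construct the isomorphisms in Theorem \ref{thm:main}. Sections \ref{sec:fan} and \ref{sec:proof} recover the graph from the tropicalization of $X_G$. Theorem \ref{thm:leg} is proved in Section \ref{sec:leg}, which is the only place where sheaf theory is used.

Several ingredients are borrowed. The coordinates below are Penner's $\la$-lengths \cite{Pe}, the form $\omega$ and the description of tropical points by curves come from Teichm\"uller theory \cite{FG}, and our fan is an image of the space of trees \cite{SS}. Related fans and their isomorphisms are studied in \cite{Fr,SW}. Sums with $K_4$ and $\D_0$ are identified with Legendrian connected sums in \cite{CZ}. The statement of Theorem \ref{thm:main} is analogous to Greene's theorem on alternating links \cite{Gr}, although the proofs are unrelated.

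\section{A normal form for the dg-algebra of binary sequences}\label{sec:normal}

From now on $V$ and $E$ are the vertices and edges of $\D$. We first justify two assertions from the introduction. Suppose that a prime has parallel edges $e,e'$ from $a$ to $b$, and let $abq$ be a face on $e$. The $3$-cycle formed by $e'$, $aq$ and $qb$ bounds a face, so each side of $e\cup e'$ consists of two faces and the prime is $\D_0$. In a simple prime, a $4$-cycle is separating exactly when it has no chord. It follows that $\D^Q$ is again a simple prime.

Let $\wt R=\F[\la_{ij}^{\pm1}]$ have one variable for each edge, with the convention $\la_{ji}=-\la_{ij}$. For $i\in V$ set
\begin{equation}\label{eq:r}
r_i=\sum_{(i,j,k)}\frac{\la_{jk}}{\la_{ij}\la_{ik}},
\end{equation}
where the sum is over the faces at $i$, labelled counterclockwise. The map $\Z^E\to\Z^V$ sending an edge to the sum of its endpoints grades $\wt R$. Its kernel $M$ has rank $2g$, and the part of degree zero is $R=\F[M]$. Note that $\wt R$ is a Laurent polynomial ring in $n$ variables over $R$. Each $r_i$ is homogeneous, so dividing it by one of its terms gives $\bar r_i\in R$, well defined up to a unit. Each nonzero graded piece of $\wt R$ is a monomial times $R$, and hence homogeneous congruences among the $r_i$ descend to the $\bar r_i$.

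We use the following facts from \cite[Sections 2--4 and 6]{CM}. The algebra $\wt\A_G$ is freely generated over the central ring $\wt R$ by elements $f_i$ of degree $1$, one for each bounded face of $G$, and $x,y,z$ of degree $2$. An oriented edge of $G$ with $i$ on its left and $j$ on its right corresponds to $1/\la_{ij}$. This substitution absorbs the signs in \cite{CM} and gives $\dd f_i=-r_i$. The rest of the differential is defined using a garden, which includes disjoint paths, the tines, crossing the ambient square from bottom to top, one through the center of each bounded face. A binary sequence along a tine must switch at every edge, must switch from $0$ to $1$ at the center, and may switch from $0$ to $1$ at a thread. Each sequence along the tine of $i$ contributes a signed monomial times $f_i$ to $\dd x$, $\dd y$ or $\dd z$, when its initial and final values are $(1,1)$, $(1,0)$ or $(0,0)$ respectively. One has $\dd^2=0$, and the isomorphism type does not depend on the garden. Finally, $\A_G$ is isomorphic to the base change of $\wt\A_G$ along a ring retraction $\wt R\to R$.

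\begin{lemma}\label{lem:develop}
Let $D$ be a loopless triangulated disc, and let the $\la_{ij}$ be units of a commutative ring $B$ with $r_i=0$ at all interior vertices. Then there are vectors $v_i\in B^2$, unique up to $\op{SL}_2(B)$, with $\det(v_i,v_j)=\la_{ij}$ on every edge. If the faces at a boundary vertex $i$ run counterclockwise from $j$ to $k$, their terms in \eqref{eq:r} add up to $\det(v_j,v_k)/\la_{ij}\la_{ik}$.
\end{lemma}

\begin{proof}
On a face $(i,j,k)$ the vectors are unique up to $\op{SL}_2(B)$, and any two of them determine the third through
$$\frac{v_k}{\la_{ik}}=\frac{v_j}{\la_{ij}}-\frac{\la_{jk}}{\la_{ij}\la_{ik}}\,v_i.$$
We can therefore propagate vectors from face to face. Going once around an interior vertex $i$ changes $v_j/\la_{ij}$ by $-r_iv_i=0$. As $D$ is simply connected, the result is independent of the path. Summing the displayed identity over the faces at a boundary vertex and pairing with $v_j$ gives the last claim.
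\end{proof}

Fix a face $F$ of $\D$ and apply the lemma to its complement. Since the displayed identity also telescopes around the vertices of $F$, the $g$ elements $r_i$, $i\notin F$, generate the ideal of all the $r_i$. Moreover, their zero scheme $X_G\times\Gm^n$ is the space of vectors $(v_i)$ with invertible determinants along the edges, modulo $\op{SL}_2$. Normalizing the vectors along one edge identifies this with a nonempty open subset of $\mathbb{A}^{2n-3}$. Thus $X(\D):=X_G$ is geometrically integral of dimension $g$, and we recover Sackel's description of its points as colorings.

\begin{definition}
The {\bf presentation} of $\D$ is the ring $R$ with the tuple $(\bar r_i)_{i\notin F}\in R^g$. Two presentations are {\bf equivalent} if they differ by an isomorphism of $\F$-algebras and the action of $\op{GL}_g(R)$. The {\bf product} of presentations is given by tensoring the rings and concatenating the tuples.\hfill$\Box$
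\end{definition}

\begin{lemma}\label{lem:face}
Up to equivalence, the presentation depends neither on $F$ nor on the orientation of the sphere.
\end{lemma}

\begin{proof}
Reversing the orientation replaces $r_i$ by $-r_i$. To change $F$, it suffices to compare two faces $abp$ and $abq$ sharing an edge, with $p\neq q$. Apply Lemma \ref{lem:develop} to the complement of these two faces, working modulo the $r_i$ with $i\notin\{a,b,p,q\}$. Then both $r_p$ and $r_q$ are congruent to signed monomial multiples of $\la_{ab}-\det(v_a,v_b)$. The two tuples thus differ by an invertible triangular matrix.
\end{proof}

\begin{prop}\label{prop:normal}
Let $(R;\bar r_1,\ldots,\bar r_g)$ be the presentation of $\D$. Then $\A_G$ is dg-isomorphic to
$$R\langle\xi_1,\ldots,\xi_g,\eta_1,\eta_2,\zeta_1,\zeta_2,\zeta_3\rangle,\qquad|\xi_i|=|\eta_j|=1,\quad|\zeta_j|=2,$$
$$\dd\xi_i=\bar r_i,\qquad\dd\zeta_1=\eta_1,\qquad\dd\zeta_2=\eta_2,\qquad\dd\eta_1=\dd\eta_2=\dd\zeta_3=0,$$
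and $\wt\A_G$ is dg-isomorphic to its extension of scalars to $\wt R$. In particular, equivalent presentations give isomorphic dg-algebras.
\end{prop}

\begin{proof}
Let $w_1\cdots w_m$ be the cycle of $G$ bounding the exterior face. Choose the threads at infinity so that they reach the left side of the square in this order, from bottom to top, and so that the edge $e'=w_mw_1$ is accessible from the right side without crossing a thread. Let $p$ and $q$ be the bounded faces along $e=w_1w_2$ and $e'$. Together with the exterior face they form the face $F$ of $\D$ dual to $w_1$.

Let the tine of $q$ follow the right side of the square, except for one detour which crosses $e'$, visits the center of $q$ and returns across $e'$ without meeting the interior of a thread. Let the tine of $p$ follow the left side, crossing each thread at infinity once, with the same kind of detour across $e$ between its first and second crossings. The remaining tines are drawn between these two.

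Along either detour a binary sequence must read $1,0,1,0$. The tine of $q$ therefore carries a single sequence, which contributes to $\dd y$. On the tine of $p$ there is exactly one sequence with initial and final value $0$, namely the one switching at the first thread and at no other. Hence $f_p$ and $f_q$ have a unit and zero as their coefficients in $\dd z$, while $f_q$ has a unit coefficient in $\dd y$. It follows that $\eta_1=\dd z$, $\eta_2=\dd y$ and the $f_i$, $i\notin F$, form a basis of the degree-one part. Rescale these $f_i$ to elements $\xi_i$ with $\dd\xi_i=\bar r_i$, and put $\zeta_1=z$, $\zeta_2=y$.

Write $\dd x=\beta_1\eta_1+\beta_2\eta_2+\sum s_i\xi_i$. Then $\dd^2x=0$ gives $\sum s_i\bar r_i=0$. The $g$ elements $\bar r_i$ cut out a subscheme of codimension $g$ in the regular scheme $\op{Spec}\wt R$, so their Koszul complex is exact in positive degrees. Therefore
$$\sum s_i\xi_i=\sum_{i<j}c_{ij}(\bar r_i\xi_j-\bar r_j\xi_i)=\dd\Big(\sum_{i<j}c_{ij}\xi_i\xi_j\Big)$$
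for some $c_{ij}\in\wt R$. Setting $\zeta_3=x-\beta_1z-\beta_2y-\sum c_{ij}\xi_i\xi_j$ completes an $\wt R$-linear change of free generators. This proves the claim for $\wt\A_G$, and base change proves it for $\A_G$.
\end{proof}

\section{Invariance under sums and half-turns}\label{sec:moves}

\begin{prop}\label{prop:sum}
If $\D=\D_1\#\D_2$, then $M(\D)=M(\D_1)\oplus M(\D_2)$, and the presentation of $\D$ is equivalent to the product of those of $\D_1$ and $\D_2$. In particular $X(\D)\cong X(\D_1)\times X(\D_2)$.
\end{prop}

\begin{proof}
Let $abc$ be the cutting cycle and $D$ the disc on the side of $\D_2$. Restrict $m\in M(\D)$ to the interior edges of $D$. Its vertex sums vanish away from $a,b,c$, and their total is even. There is thus a unique choice of integers on the three edges of $abc$ extending it to $m_2\in M(\D_2)$, and then $m-m_2\in M(\D_1)$.

Choose $F$ outside $D$. At the interior vertices of $D$, the $r_i$ are those of $\D_2$, and they give its presentation relative to the face $abc$. Modulo these elements, Lemma \ref{lem:develop} shows that the terms of $r_a$ coming from $D$ add up to the single term of the capping face of $\D_1$. The same holds at $b$ and $c$. So the remaining $r_i$ are congruent to those of $\D_1$.
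\end{proof}

For $\D_0$, let $u$ be the ratio of the variables of the two parallel edges. It is part of a basis of $M\cong\Z^2$, and the only relation is $u=1$. Hence $X(\D_0)\cong\Gm$.

Now let $Q=(a,b,c,d)$ be a separating $4$-cycle of a simple prime, and let $\In$ and $\Out$ be the vertex sets on its two sides. Let $i\mapsto i^*$ be the permutation $(a\,c)(b\,d)$ of $V$. We identify $\D^Q$ with the triangulation in which each edge $ij$ of the inner disc is replaced by $i^*j^*$. Set $\alpha_i=1$ for $i\in\In$, and
$$\alpha_a=\la_{ab}\la_{ad},\quad\alpha_b=-\la_{ba}\la_{bc},\quad\alpha_c=\la_{cb}\la_{cd},\quad\alpha_d=-\la_{da}\la_{dc},\quad\theta=-\la_{ab}\la_{bc}\la_{cd}\la_{da}.$$
Thus $\alpha_a\alpha_c=\alpha_b\alpha_d=-\theta$. Define the variables of $\D^Q$ by
\begin{equation}\label{eq:turn}
\la'_{i^*j^*}=\frac{\theta\,\la_{ij}}{\alpha_i\alpha_j}\ \text{ on the inner disc},\qquad\la'_{ij}=\la_{ij}\ \text{ on the outer disc}.
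\end{equation}
Substituting shows that the two rules agree on the four edges of $Q$. Geometrically, we are applying to the inner colors the involution of $\mathbb{P}^1$ that exchanges the colors of opposite vertices of $Q$.

\begin{prop}\label{prop:turn}
The substitution \eqref{eq:turn} is an equivalence between the presentations of $\D$ and $\D^Q$.
\end{prop}

\begin{proof}
The substitution is invertible, since it fixes the variables on $Q$ and multiplies the others by signed monomials in these. Rescaling the $\la$'s at a vertex $i\notin Q$ rescales the $\la'$'s at $i$. Rescaling at $i\in Q$ rescales the $\la'$'s at $i$ and at every vertex of $\In$. So the two rings of degree zero correspond.

Take $F$ in the outer disc. The substitution multiplies the term of an inner face at $i$ by $\alpha_i^2/\theta$. Hence $r'_i=r_i$ on $\Out$ and $r'_i=r_i/\theta$ on $\In$. For $i\in Q$, split $r_i=r_i^{in}+r_i^{out}$. Then
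$$r'_{i^*}=r^{out}_{i^*}-\frac{\alpha_i}{\alpha_{i^*}}\,r_i^{in}.$$
Work modulo the $r_j$, $j\in\In$. By Lemma \ref{lem:develop}, up to a common sign,
$$\alpha_ar_a^{in}\equiv\det(v_b,v_d)\equiv-\alpha_cr_c^{in},\qquad\alpha_br_b^{in}\equiv\det(v_a,v_c)\equiv-\alpha_dr_d^{in}.$$
Thus $r'_i\equiv r_i$ for $i\in Q$, and the two tuples differ by an invertible triangular matrix.
\end{proof}

\section{The fan of bonds}\label{sec:fan}

In this section $\F$ is algebraically closed. Let $K$ be the field of Hahn series over $\F$ with real exponents. For $S\sse V$, let $E(S)$ be the edge set of the induced subgraph $\D[S]$, and let $\delta_S\in\R^E$ be the indicator of the edges between $S$ and $S^c$. Write $\delta_i=\delta_{\{i\}}$ and
$$N(\D)=\op{Hom}(M,\R)=\R^E/\langle\delta_i:i\in V\rangle.$$
Taking valuations maps $X(\D)(K)$ onto a subset $\Sigma(\D)\sse N(\D)$. By Proposition \ref{prop:sum},
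$$N(\D_1\#\D_2)=N(\D_1)\oplus N(\D_2),\qquad\Sigma(\D_1\#\D_2)=\Sigma(\D_1)\times\Sigma(\D_2),$$
where the two projections are given by restricting edge weights.

Let $t_S\in N$ be the class of the indicator $\one_{E(S)}$. An edge $e$ is regarded as a set of two vertices, so the $t_e$ span $N$. From $\sum_{i\in S}\delta_i=2\cdot\one_{E(S)}+\delta_S$ we get
$$t_S=-\tfrac12[\delta_S]=t_{S^c}.$$
For the rest of the section $\D$ is simple and $n\geq 4$.

\subsection{Cones} For $U\sse V$, consider the vectors $(\op{val}(\kappa_i-\kappa_j))_{ij\in E(U)}$, where $\kappa:U\to K$ separates the ends of each edge. Grouping the points $\kappa_i$ into balls shows that these are the vectors
\begin{equation}\label{eq:balls}
c\,\one_{E(U)}+\sum\ell_S\one_{E(S)},\qquad c\in\R,\quad\ell_S\geq0,
\end{equation}
where $S$ runs over a family of subsets of $U$ that are pairwise nested or disjoint. All such vectors occur because $\F$ is infinite.

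Call $S$ and $S'$ {\bf compatible} if one of $S,S^c$ is contained in one of $S',S'^c$. A pairwise compatible family becomes nested or disjoint once we choose the sides avoiding a fixed vertex. Every coloring can be moved into $K\sse\mathbb{P}^1(K)$, so $\Sigma$ is the union of the cones spanned by the $t_S$, for $S$ in a compatible family.

A {\bf bond} is a partition $S\sqcup S^c$ of $V$ with $\D[S]$ and $\D[S^c]$ nonempty and connected. Equivalently, the edges between $S$ and $S^c$ are dual to a cycle of $G$. It is {\bf nontrivial} if its {\bf size} $\min(|S|,|S^c|)$ is at least $2$.

\begin{lemma}\label{lem:fan}
Every point of $\Sigma$ is uniquely a positive combination of the vectors $t_S$ of a compatible family of nontrivial bonds. These families thus index the cones of a simplicial fan with support $\Sigma$.
\end{lemma}

\begin{proof}
A compatible family $S_1,\ldots,S_m$, with repetitions allowed, is the family of partitions induced by the edges of a tree whose vertices carry the elements of $V$. Map the sphere to this tree, sending edges to geodesics and faces to tripods. The preimages of the midpoints of the edges are disjoint multicurves, which meet each face in arcs joining distinct sides. The $k$-th one crosses each edge in the support of $\delta_{S_k}$ once, and no other edge. Each of its components is therefore the cycle of a bond $C$, and $\delta_{S_k}=\sum\delta_C$. Disjoint curves give compatible bonds, and trivial bonds have $t_C=0$. This proves existence.

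The cones are rational, so it suffices to prove uniqueness for integer coefficients. Given two expressions for the same point, add multiples of the trivial bonds $\delta_i$ to each and clear denominators, so that the two sums $\sum\ell_S\delta_S$ agree in $\Z^E$. We obtain two multicurves with the same number of crossings on each edge. These numbers determine the arcs in every face, and hence the components with their multiplicities.
\end{proof}

\subsection{Products} Define an alternating form on $\R^E$ by $\omega(w,w')=\sum(w_ew'_f-w_fw'_e)$, where the sum is over the pairs of sides of a face with $f$ following $e$ counterclockwise. If $e=uv$ lies on the faces $uvp$ and $uvq$, then
\begin{equation}\label{eq:omega}
\omega(\one_e,w)=\pm(w_{up}-w_{pv}+w_{vq}-w_{qu}).
\end{equation}
These expressions vanish for $w=\delta_i$. Conversely, if they all vanish, the number $c_i=(w_{ij}+w_{ik}-w_{jk})/2$ is independent of the face $ijk$ at $i$, and $w=\sum c_i\delta_i$. So $\omega$ descends to a symplectic form on $N$.

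For a cone $\Sigma\sse N$, put $\Lin(\Sigma)=\{y:\Sigma+\R y=\Sigma\}$. Let $\Omega(\Sigma)$ be the space of alternating forms that vanish on $(y,y')$ whenever the convex cone spanned by $y$ and $y'$ lies in $\Sigma$.

\begin{lemma}\label{lem:omega}
We have $\omega\in\Omega(\Sigma(\D))$. If $\D$ is a simple prime, then $\Omega(\Sigma(\D))=\R\omega$.
\end{lemma}

\begin{proof}
Let $S\sse S'$. On each face, either $\one_{E(S)}$ and $\one_{E(S')}$ agree or one of them is constant, so $\omega(t_S,t_{S'})=0$. Hence $\omega$ vanishes on the span of each cone of the fan. A two-dimensional cone in $\Sigma$ meets one of these in a two-dimensional set, which gives the first claim.

Let $\D$ be prime and $\beta\in\Omega(\Sigma)$. Disjoint edges are compatible, so $\beta(t_e,t_f)=0$ for them. If $e$ and $f$ share a vertex but no face, then $t_{e\cup f}=t_e+t_f$ and $e\sse e\cup f$, so again $\beta(t_e,t_f)=0$. For a face $T$, the relations $\beta(t_e,t_T)=0$, $e\sse T$, show that $\beta=c_T\omega$ on the three sides of $T$. Finally, the relation $\beta(t_{uv},[\delta_u])=0$ shows that the two faces on $uv$ have the same constant.
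\end{proof}

\begin{lemma}\label{lem:factors}
Let $P_1,\ldots,P_k$ be simple primes, $N=\bigoplus N(P_i)$ and $\Sigma=\prod\Sigma(P_i)$. Then $\Lin(\Sigma)=0$. If $\Sigma=\Sigma'\times\Sigma''$ for a splitting $N=N'\oplus N''$, then each $N(P_i)$ lies in $N'$ or in $N''$.
\end{lemma}

\begin{proof}
Points of different factors span cones in $\Sigma$, and $\Sigma$ spans $N$. Lemma \ref{lem:omega} therefore shows that $\Omega(\Sigma)$ is spanned by the forms $\omega_i$ of the factors. Let $\omega=\sum\omega_i$, which is nondegenerate. An element of $\Lin(\Sigma)$ spans a cone in $\Sigma$ with every point of $\Sigma$, so it is $\omega$-orthogonal to $N$ and vanishes.

For the same reason $N'$ and $N''$ are $\omega$-orthogonal. The projection $\pi$ onto $N'$ maps $\Sigma$ into itself, so $\pi^*\omega\in\Omega(\Sigma)$ and $\pi^*\omega=\sum c_i\omega_i$. The radical of this form is $N''$, which is thus a sum of some of the $N(P_i)$. The same holds for $N'$.
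\end{proof}

\begin{lemma}\label{lem:mu}
For a half-turn there is a linear isomorphism $\mu:N(\D)\to N(\D^Q)$ preserving $\Sigma$ and $\omega$, such that $\mu(t_e)=t_e$ for all edges $e$ not on $Q$, and $\mu(t_{\In\cup\{a,b\}})=t_{ab}$.
\end{lemma}

\begin{proof}
Let $\mu$ be the map induced by \eqref{eq:turn} on valuations. It preserves $\Sigma$ by Proposition \ref{prop:turn}, and it fixes $t_e$ for $e$ not on $Q$, where inner edges are relabelled by $*$. By Lemma \ref{lem:omega} it scales $\omega$, and evaluating on two sides of an outer face shows that the factor is $1$.

Besides the variable of $ab$ itself, $\la_{ab}$ occurs in the variables of the edges of $\D^Q$ within $\In$ and from $\In$ to $\{a,b\}$. Also, the edges of $\D$ from $\In$ to $\{a,b\}$ become those of $\D^Q$ from $\In$ to $\{c,d\}$. Adding up, $\mu(t_{\In\cup\{a,b\}})=t_{ab}+\sum_{i\in\In}[\delta_i]=t_{ab}$.
\end{proof}

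\subsection{Links} The {\bf link} of a point $w\in\Sigma$ is
$$\Lk(w)=\{y:w+\epsilon y\in\Sigma\text{ for all small }\epsilon>0\}/\R w.$$
For a nontrivial bond $S$, let $W_S\sse N$ be the span of the $t_e$ with $e\in E(S)$, and let $N_S=W_S/\R t_S$. Let $\Sigma_S\sse N_S$ be the image of the vectors \eqref{eq:balls} for $U=S$. A vertex of $S$ is {\bf interior} if it has no neighbor in $S^c$, and is a {\bf boundary vertex} otherwise.

\begin{lemma}\label{lem:link}
Let $S$ be a nontrivial bond.
\begin{itemize}
\item[1.] $W_S\cap W_{S^c}=\R t_S$, and $N_S$ is the quotient of $\R^{E(S)}$ by $\one_{E(S)}$ and the $\delta_i$ with $i$ interior.
\item[2.] $\Lk(t_S)=\Sigma_S\times\Sigma_{S^c}\sse N_S\oplus N_{S^c}$.
\item[3.] If $|S|\geq3$ then $N_S\neq0$. If $\D[S]$ has a cut vertex then $\Lin(\Sigma_S)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $y+y'=\sum c_i\delta_i$ with $y\in\R^{E(S)}$ and $y'\in\R^{E(S^c)}$. Then $c_i+c_j=0$ on each edge between $S$ and $S^c$. These edges are dual to a cycle, and consecutive ones share a vertex. So $c_i$ equals a constant $c$ on the boundary vertices of $S$. Thus $y$ is $2c\,\one_{E(S)}$ plus a combination of the $\delta_i$ with $i$ interior, which proves the first statement.

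By Lemma \ref{lem:fan}, the link comes from the bonds compatible with $S$, and each of these has a side contained in $S$ or in $S^c$. Conversely, nested or disjoint families in $S$ and in $S^c$ are compatible with each other and with $S$. This proves the second statement.

By the first statement, a vector that vanishes in $N_S$ takes the same value on all edges joining two boundary vertices. If $|S|\geq3$, the face of $\D[S]$ containing $S^c$ has at least two such edges, so $N_S\neq0$. Now let $S=S_1\cup S_2$ be a decomposition at a cut vertex $v$. Scaling the colors of $S_1$ about $\kappa_v$ shows that $t_{S_1}\in\Lin(\Sigma_S)$. The cycle of neighbors of $v$ meets both $S_1$ and $S_2$, and it can only leave either of them through $S^c$. So each $S_j$ contains an edge joining two boundary vertices, and $t_{S_1}\neq0$ in $N_S$.
\end{proof}

The last lemma of this section provides the quantity that decreases in our induction. Let $\Maj(S)$ be the set of faces with at least two vertices in $S$.

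\begin{lemma}\label{lem:size}
Let $A$ be a nontrivial bond such that neither $\D[A]$ nor $\D[A^c]$ has a cut vertex.
\begin{itemize}
\item[1.] If $e$ is an edge with $t_e\in W_A+W_{A^c}$, then $t_e\in W_A$ or $t_e\in W_{A^c}$.
\item[2.] If $B$ is a nontrivial bond with $t_B\in W_A\setminus\R t_A$, then $B$ has size less than $|A|$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that $t_e\in W_A$ if both faces on $e$ lie in $\Maj(A)$. This is clear for $e\sse A$. Otherwise $e=uv$ with $u\in A$ and $v\notin A$, and the third vertices $p,q$ of the two faces lie in $A$. If $u$ had a second neighbor $v'\notin A$, a path from $v$ to $v'$ in $\D[A^c]$ would close up through $u$ to a cycle separating $p$ from $q$. Then $u$ would be a cut vertex of $\D[A]$. So $e$ is the only edge at $u$ outside $E(A)$, and $[\delta_u]=0$ gives $t_e\in W_A$. The same holds for $A^c$.

If exactly one face on $e$ lies in $\Maj(A)$, then $\omega(t_e,t_A)=\pm1$ by \eqref{eq:omega}. On the other hand $t_A$ is $\omega$-orthogonal to $W_A+W_{A^c}$, since the edges on either side are compatible with $A$. This proves the first statement.

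For the second, choose numbers $c_i$ with $c_i+c_j=\one_{E(B)}(ij)$ for all edges $ij\notin E(A)$. These equations hold on all three sides of a face in $\Maj(A^c)$. Solving them, the three $c_i$ equal $\pm\frac12$ if the face lies in $\Maj(B)$, and they vanish otherwise. As $\D[A^c]$ is connected, any two faces in $\Maj(A^c)$ are joined by a chain of such faces, with consecutive ones sharing a vertex. After exchanging $B$ and $B^c$ if necessary, we conclude that $\Maj(B)\sse\Maj(A)$.

For any bond $S$, let $m_k$ count the faces with $k$ vertices in $S$. Euler's formula gives $|S|-|E(S)|+m_3=1$, and $2|E(S)|=3m_3+m_2$. Hence $|\Maj(S)|=2|S|-2$, and so $|B|\leq|A|$. If equality held, then $\Maj(B^c)=\Maj(A^c)$, and the first paragraph would give $t_B=t_{B^c}\in W_{A^c}$. This contradicts $W_A\cap W_{A^c}=\R t_A$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The main step is to recover a simple prime from the set $\Sigma$.

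\begin{thm}\label{thm:prime}
Let $\D,\D'$ be simple primes and $\varphi:N(\D)\to N(\D')$ a linear isomorphism carrying $\Sigma(\D)$ onto $\Sigma(\D')$. Then $\varphi^*\omega'=\rho\,\omega$ for some $\rho\neq0$. If $\rho>0$ then $\D'$ is a mutant of $\D$, and if $\rho<0$ it is a mutant of the mirror image of $\D$.
\end{thm}

\begin{proof}
The first claim is Lemma \ref{lem:omega}. Both triangulations have the same number $n$ of vertices, since $\dim N=2n-6$. For $n=4$ both are $K_4$, so assume $n\geq5$.

{\bf Step 1: the link of an edge.} An edge $f=ab$ of $\D$ is a nontrivial bond with $N_f=0$. Contracting $f$ to a vertex $\infty$ gives a simple triangulation $H$, once two pairs of parallel edges are merged. The map $\R^{E(f^c)}\to N(H)$ is onto, and it has the kernel described in Lemma \ref{lem:link}.1. It identifies $N_{f^c}$ with $N(H)$ and $\Sigma_{f^c}$ with $\Sigma(H)$. Cutting $H$ along all its non-facial triangles gives simple primes $P_1,\ldots,P_k$, glued in the pattern of a tree, and
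\begin{equation}\label{eq:linkf}
\Lk(t_f)=\Sigma(P_1)\times\cdots\times\Sigma(P_k).
\end{equation}
Since $\D$ is prime, each non-facial triangle of $H$ has the form $(\infty,c,d)$ for a separating $4$-cycle $(a,b,c,d)$ of $\D$.

By Lemma \ref{lem:factors}, the link \eqref{eq:linkf} has $\Lin=0$. A point in the relative interior of a cone of dimension at least two does not have this property. So $\varphi(t_f)$ is a positive multiple of $t_A$ for a nontrivial bond $A$ of $\D'$. By Lemma \ref{lem:link}, neither side of $A$ has a cut vertex. Let $s(f)$ be the size of $A$. We call $f$ {\bf matched} if $s(f)=2$, that is, if one side of $A$ is an edge of $\D'$.

{\bf Step 2: the choice of a half-turn.} By Lemma \ref{lem:mu}, we may replace $\D$ by any mutant without changing $\rho$. Among the pairs $(\D,\varphi)$ obtained in this way, choose one with the fewest unmatched edges. Suppose that some edge is unmatched. Subject to the first choice, minimize the least value of $s$ on an unmatched edge. Let $f=ab$ attain this value, and name the sides of its bond so that $|A|=s(f)\geq3$.

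The map $\varphi$ identifies \eqref{eq:linkf} with $\Sigma_A\times\Sigma_{A^c}$, and both $N_A$ and $N_{A^c}$ are nonzero. By Lemma \ref{lem:factors}, each $N(P_j)$ is sent into $N_A$ or $N_{A^c}$, and both cases occur. So there are adjacent summands $P$ and $\bar P$ with
$$\varphi(N(P))\sse N_A,\qquad\varphi(N(\bar P))\sse N_{A^c}.$$
Let $(\infty,c,d)$ be their common triangle and $Q=(a,b,c,d)$ the corresponding $4$-cycle, with $\In$ the side containing $P$.

{\bf Step 3: no edge of $Q$ is matched.} The edge $ab$ is unmatched by assumption. As $Q$ has no chord, the relations $[\delta_c]=[\delta_d]=0$ show that $t_{bc},t_{cd},t_{da}$ correspond in $N(H)$ to the three sides of $(\infty,c,d)$. Each side is an edge of both $P$ and $\bar P$, so it has nonzero components in both $N(P)$ and $N(\bar P)$. Consequently $\varphi(t_{bc})$, $\varphi(t_{cd})$ and $\varphi(t_{da})$ lie in $W_A+W_{A^c}$, but in neither summand. By Lemma \ref{lem:size}.1, none of them is proportional to the vector of an edge of $\D'$.

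{\bf Step 4: the half-turn decreases the size.} Consider the vector
$$t_{\In\cup\{a,b\}}=t_{\Out\cup\{c,d\}},$$
and restrict it to the summands of $H$. On a summand on the outer side, it is the vector $t_S$ of the set of all vertices other than $\infty$, which is zero. On a summand on the inner side, it is $t_{cd}$ if that summand contains $c$ and $d$, and zero otherwise. Only $P$ contains both. Indeed, any other inner summand is separated from $P$ by a second non-facial triangle, which contains $\infty$ and hence cannot contain both $c$ and $d$. Our vector is thus a nonzero element of $N(P)$, and
$$\varphi(t_{\In\cup\{a,b\}})\in W_A\setminus\R t_A.$$

Now pass to $(\D^Q,\varphi\mu^{-1})$. By Lemma \ref{lem:mu}, the displayed vector is the image of the edge $ab$ of $\D^Q$. By Step 1 it is a positive multiple of some $t_B$, and by Lemma \ref{lem:size}.2 the size of $B$ is less than $s(f)$. Edges not on $Q$ keep their images, so by Step 3 every matched edge remains matched. Either the new edge $ab$ is matched, or it is unmatched with a smaller value of $s$. Both cases contradict our choice. Therefore every edge is matched.

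{\bf Step 5: recovering the faces.} Distinct edges are distinct bonds, so we get a bijection $e\mapsto e'$ of edge sets with $\varphi(t_e)\in\R_{>0}t_{e'}$. Two edges lie on a common face exactly when $\omega(t_e,t_f)\neq0$. Since there is no vertex of degree three, any three edges which pairwise share a face are the sides of one face. So the bijection takes faces to faces. The sign of $\omega$ records the cyclic order of the sides, and these orders are all preserved if $\rho>0$ and all reversed if $\rho<0$. The bijection is thus an isomorphism of triangulations with the required effect on orientations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Condition 5 implies that the presentations of $\D$ and $\D'$ are equivalent, by Lemma \ref{lem:face} and Propositions \ref{prop:sum} and \ref{prop:turn}. Proposition \ref{prop:normal} then gives conditions 1 and 2. The implications $2\Rightarrow3\Rightarrow4$ are immediate. It remains to deduce 5 from either 4 or 1, and for this we extend scalars to $\overline\F$.

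For an integral affine variety $Y$, the valuations of $K$-points form a subset
$$\op{Trop}(Y)\sse\op{Hom}(\mathcal{O}(Y)^\times/\overline\F^\times,\R),$$
and an isomorphism of varieties induces a linear isomorphism of these subsets. The group of units modulo constants of a product is the direct sum of those of the factors \cite{Ro}, so $\op{Trop}$ preserves products.

Let $P$ be a simple prime. Then $X(P)$ is a quotient of the complement in $\mathbb{A}^{2n}$ of the distinct irreducible hypersurfaces $\det(v_i,v_j)=0$, $ij\in E$. A unit of $X(P)$ pulls back to a constant times a monomial in these determinants, invariant under rescaling each $v_i$. The units modulo constants are therefore exactly $M(P)$, and $\op{Trop}(X(P))=\Sigma(P)$. If $\D$ has $k$ summands $\D_0$ and simple summands $P_1,\ldots,P_m$, it follows that
$$\op{Trop}(X_G)=\R^k\times\Sigma(P_1)\times\cdots\times\Sigma(P_m).$$
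By Lemma \ref{lem:factors}, the factor $\R^k$ is the space $\Lin$ of this set. An isomorphism $X_G\cong X_{G'}$ thus gives $k=k'$, and a linear isomorphism $\prod\Sigma(P_i)\cong\prod\Sigma(P'_j)$. Applying Lemma \ref{lem:factors} to this map and to its inverse shows that it matches the factors. Theorem \ref{thm:prime} now gives condition 5.

Finally, condition 1 gives $X_G\times\Gm^{g+3}\cong X_{G'}\times\Gm^{g'+3}$ on taking $H_0$. Comparing dimensions gives $g=g'$, and the same argument applies with $k+g+3$ in place of $k$.
\end{proof}

\section{Legendrian surfaces}\label{sec:leg}

The surface $\Lambda_G\sse J^1S^2$ of \cite{TZ} has as its front the graph of a two-valued function $\pm h$. This function vanishes exactly on $G$, does so transversely along the edges, and equals $\pm\op{Im}z^{3/2}$ near each vertex. The isotopy class of $\Lambda_G$ does not depend on $h$, and we orient $\Lambda_G$ by its projection to $S^2$.

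Regard $S^5$ as the space of rays in $\C^3=\R^3_x\times\R^3_y$. Extending a function on $S^2$ homogeneously of degree two, and taking the graph of its differential, defines a contact embedding $J^1S^2\to S^5$. The zero section goes to the standard unknot. The image of $\Lambda_G$ is its standard satellite, which we also denote by $\Lambda_G$.

\begin{prop}\label{prop:isotopy}
The oriented Legendrian isotopy class of $\Lambda_G\sse S^5$ is unchanged by a half-turn. For $\D=\D_1\#\D_2$, it depends only on the oriented isotopy classes of the surfaces of $\D_1$ and $\D_2$. Reflecting $G$ reverses its orientation.
\end{prop}

\begin{proof}
For a half-turn, place $Q$ along the equator $x_3=0$ and choose $h=x_1x_2$ near it. Near $x_3=0$, the Lagrangian cone over $\Lambda_G$ is then $(\Pi_+\cup\Pi_-)\times\R_{x_3}$, where $\Pi_\pm\sse\C^2$ are the graphs of $\pm d(x_1x_2)$. These Lagrangian planes are transverse, so the subgroup of $\op{Sp}(4,\R)$ preserving each of them is $\op{GL}_2(\R)$. It contains a path $\gamma_s$ from $\op{Id}$ to $-\op{Id}$.

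Apply $\gamma_s\times\op{Id}_\C$ to the part of the cone in $\{x_3>0\}$, and leave the rest fixed. These maps preserve $x_3$, and they preserve the cone near $x_3=0$. We thus get a smooth family of embedded Lagrangian cones, that is, a Legendrian isotopy. At its end the northern hemisphere has been rotated by $180^\circ$, which gives the surface of $\D^Q$.

For a sum, let $L\sse J^1\C$ be the Legendrian plane with front $\pm\op{Im}z^{3/2}$. It is invariant under the contact dilations $(z,p,u)\mapsto(s^2z,sp,s^3u)$. Deleting the gluing vertex from the graph dual to $\D_2$ gives a Legendrian $L'$ equal to $L$ outside a compact set. The surface of $\D$ is obtained from the surface $\Lambda_1$ of $\D_1$ by replacing $L$ with an arbitrarily small dilate of $L'$, in a contact chart $(J^1\C,L)\to(S^5,\Lambda_1)$.

The germs of such charts that respect the coorientation and the orientation of the surface form a path-connected space. Indeed, $\Lambda_1$ is connected, and after straightening $L$, rescaling deforms any contact germ preserving $L$ to a linear one. Inserting a small dilate of $L'$ along a path of charts gives an isotopy. Together with contact isotopy extension, this shows that the result depends only on $L'$ and the oriented isotopy class of $\Lambda_1$. Exchanging $\D_1$ and $\D_2$ proves the second claim.

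Finally, a reflection of $\R^3$ lies in the connected group $U(3)$. It carries $\Lambda_G$ to the surface of the mirror graph and reverses orientation.
\end{proof}

For the converse we quote the following from \cite[Section 4]{TZ} and \cite[Sections 5 and 7]{CZ}, where isotopy invariance rests on \cite{GKS}. Take $\F=\C$.
\begin{itemize}
\item[-] The variety $X_G$ is the moduli space of microlocal rank-one sheaves for $\Lambda_G$ and for its standard satellite. A Legendrian isotopy induces an isomorphism of these moduli spaces which is compatible, up to constant signs, with the microlocal monodromy maps to $H^1(\Lambda_G;\C^\times)$.
\item[-] The microlocal monodromy along the cycle over an edge is, up to sign, the cross-ratio of the four surrounding colors, and these cycles intersect according to $\omega$. This identifies $H^1(\Lambda_G;\R)$ with $N(\D)$, the tropicalized monodromy image with $\Sigma(\D)$, and the intersection form with a universal nonzero multiple of $\omega$.
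\end{itemize}
Here $\omega$ is defined by the same formula when $\D$ has multiple edges.

\begin{proof}[Proof of Theorem \ref{thm:leg}]
By Proposition \ref{prop:isotopy}, the sum induces a commutative and associative operation on the oriented isotopy classes of these surfaces, and mutants have the same class. This proves sufficiency.

Conversely, consider an isotopy from $\Lambda_G$ to $\Lambda_{G'}$. After reflecting $G'$ if necessary, it preserves orientation. It then induces a linear isomorphism $N(\D)\to N(\D')$ preserving both $\Sigma$ and $\omega$. The splitting $N(\D_1\#\D_2)=N(\D_1)\oplus N(\D_2)$ is symplectic, because the contributions of the two capping faces cancel. Also, $\Sigma(\D_0)$ is a line in a plane. Thus $\dim\Lin(\Sigma)$ counts the summands $\D_0$, and
$$\op{span}(\Sigma)/\Lin(\Sigma)=\bigoplus N(P_i)$$
as symplectic spaces, where the $P_i$ are the simple summands. Lemma \ref{lem:factors} matches these factors, and Theorem \ref{thm:prime} applies to each pair with $\rho=1$.
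\end{proof}

\begin{remark}
The two classifications differ only in how they treat reflections. If a simple prime $P$ is not a mutant of its mirror image $P'$, then $P\#P$ and $P\#P'$ have isomorphic dg-algebras, but their surfaces are not isotopic. We do not address the classification up to isotopy inside $J^1S^2$.\hfill$\Box$
\end{remark}

\section{A computation}\label{sec:comp}

We finish by showing that the dg-algebra is strictly stronger than the chromatic polynomial, even among primes. Let $H$ be the triangulation with two poles and three pentagonal rings, where consecutive rings are joined by antiprisms. The middle ring has vertices of degree $6$, and all other vertices have degree $5$. This is the dual of a fullerene, so every $3$-cycle bounds a face and every $4$-cycle has a chord \cite{Do}.

Delete an edge $bd$ with $b$ in the first ring and $d$ in the middle ring. This leaves a disc $D$ bounded by $Q=(a,b,c,d)$, with $a$ in the first ring and $c$ in the middle ring. The degrees of $a,b,c,d$ in $D$ are $5,4,6,5$. Gluing two copies of $D$ by a symmetry of $Q$ gives a simple prime with $30$ vertices:
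\begin{center}
\begin{tabular}{|c|c|c|}
\hline
Triangulation & Gluing & Degrees along $Q$\\ \hline
$\D$ & identity & $6,8,8,10$\\ \hline
$\D^Q$ & $(a\,c)(b\,d)$ & $7,7,9,9$\\ \hline
$\D'$ & $(a\,c)$ & $6,8,9,9$\\ \hline
\end{tabular}
\end{center}

In each case $Q$ is the only chordless $4$-cycle. One that lies in a copy of $D$ must have $bd$ as its chord in $H$, so it is $Q$. One that meets both interiors would give two opposite vertices of $Q$ a common neighbor $v$ inside $D$. For $b$ and $d$ this produces a non-facial triangle of $H$. For $a$ and $c$, the cycle $(a,v,c,b)$ must have the chord $vb$, which forces $b$ to have degree $4$ in $H$. Both are impossible.

The only mutants of $\D$ are thus $\D$ and $\D^Q$, and the degree sequence of $\D'$ differs from both of theirs. By Theorems \ref{thm:main} and \ref{thm:leg}, the cubic graphs dual to $\D$ and $\D'$ have non-isomorphic dg-algebras and non-isotopic Legendrian surfaces. However, the number of extensions of a coloring of $Q$ over $D$ depends only on which pairs of opposite vertices have equal colors, and this is preserved by $(a\,c)$. So $\D$ and $\D'$ have the same chromatic polynomial, and their dg-algebras have the same number of augmentations over every finite field.

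\end{document}
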